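\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\htor}{\operatorname{h}^{\mathrm{tor}}}
\newcommand{\ch}{\operatorname{c}_1}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\MI}{\operatorname{MI}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
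\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}

\title{The height of a toric variety as a degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Burgos Gil, Philippon and Sombra
that computes the height of a toric variety by integrating roof functions
over a polytope. The region under a rational piecewise affine roof defines a
toric variety of one more dimension, and Weil reciprocity identifies the
local height with a multiple of its degree. The height formula thus becomes a
consequence of Ku\v{s}nirenko's degree formula. The computation is the same
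at all places, and it needs neither toric models nor real Monge-Amp\`ere
measures.
\end{abstract}

\maketitle

\section*{Introduction}

By Ku\v{s}nirenko's theorem \cite{Kus76}, counting the solutions of a generic
system of Laurent polynomial equations with a given Newton polytope amounts
to computing a volume. In geometric terms, if $L$ is the line bundle attached
to a lattice polytope $\Delta$ on a proper toric variety $X$ of dimension
$n$, then
\[
  \deg_L(X)=n!\vol(\Delta).
\]

Burgos Gil, Philippon and Sombra found the counterpart of this formula for
heights \cite{BPS14}. Suppose for the moment that the base field is $\Q$. A
semipositive adelic toric metric on $L$ corresponds to a family of continuous
concave functions $\vartheta_v\colon\Delta\to\R$, indexed by the places of
$\Q$ and almost all zero. They are called the roof functions of the metrized
line bundle $\ov L$.

\begin{thm*}[\cite{BPS14}]
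With these notations,
\[
  \h_{\ov L}(X)=(n+1)!\sum_v\int_\Delta\vartheta_v\dd\vol .
\]
\end{thm*}

The purpose of this text is to show that the height formula in dimension $n$
follows quickly from the degree formula in dimension $n+1$. We obtain it in
the full generality of \cite[Theorems 5.1.6 and 5.2.5]{BPS14}: locally and
globally, for all proper toric varieties with a split torus, for $n+1$
possibly different semipositive toric metrized line bundles, and over adelic
fields that need not satisfy the product formula (Theorems \ref{thm:local}
and \ref{thm:global}).

\medskip
The argument runs as follows. Fix a place and a scalar $a$ with
$\lambda=\log|a|>0$, real if the place is Archimedean. After approximating,
adding a constant and rescaling, the region
\[
  P=\{(x,y)\mid x\in\Delta,\ 0\le\lambda y\le\vartheta(x)\}
\]
under the roof is a lattice polytope. It defines a line bundle $A$ on a toric
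variety $W$ of dimension $n+1$ with a fibration $t\colon W\to\PP^1$. The
\emph{canonical} metric of $A$ induces the given metric of $L$ on the fibre
$t=a$, and the canonical metric of $L$ on the fibre $t=a^{-1}$. These fibres
are the zeros and the poles of the function
\[
  f=\frac{t-a}{t-a^{-1}},
\]
and reciprocity turns the toric local height into the integral of $\log|f|$
against the canonical measure of $A$. This measure lives on $|t|=1$, where
$\log|f|$ is the constant $\lambda$. Hence the toric local height equals
\[
  \lambda\deg_A(W)=\lambda\,(n+1)!\vol(P)=(n+1)!\int_\Delta\vartheta\dd\vol .
\]

From Arakelov geometry we take only the definition and the formal properties
of local heights on arbitrary varieties (Theorem \ref{thm:formal}), which are
also the starting point of \cite{BPS14}. Everything we need about toric
metrics is proved here. This includes the correspondence between semipositive
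toric metrics and roof functions (Proposition \ref{prop:dict}).

\medskip
The original proof proceeds by induction over the faces of $\Delta$. It rests
on the identification of the measure of a toric metric with a real
Monge-Amp\`ere measure, and on a Stokes formula for Legendre-Fenchel duals
\cite[Theorems 4.8.11 and 2.7.6]{BPS14}. The metrics and their measures are
studied through Hessians at the Archimedean places, and through toric schemes
and semi-stable models of curves at the other ones. Gubler and Hertel carried
this plan over to non-discrete valuations \cite{GH17}. The formula has since
been extended to hypersurfaces \cite{Gua18}, to toric bundles \cite{Hul24}
and to singular metrics \cite{Per26a,Per26b,Ott26}.

There are two other known approaches. One can differentiate both sides with
respect to the metric, as in \cite[\S2]{BB13} over $\C$, and this again
requires the identification of the measure. Or one can apply an arithmetic
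Hilbert-Samuel theorem and compute with monomials, as Philippon and Sombra
did for translated toric varieties \cite{PS08a}; see also \cite{Wit14} and
\cite[\S4.5]{BC11}. The proof below uses neither of these inputs.

Its ingredients are old. The family $W\to\PP^1$ is the toric test
configuration of Donaldson \cite[\S4.2]{Don02}. Its degree is a Chow weight
in the sense of Mumford \cite{Mum77}, and Chow weights were related to toric
heights in \cite{PS08a,PS08b}. Over $\C$, the degree of a test configuration
is known to be the asymptotic slope of the Deligne pairing of the metrics on
its fibres \cite[\S3]{BHJ19}. Our computation is an exact form of this fact
for canonical metrics, valid at every place. It is also akin to Maillot's
expression of the canonical height of a hypersurface as a Mahler measure
\cite[Proposition 7.2.1]{Mai00}, and to Hajli's recursive computation for
certain toric complete intersections \cite{Haj13}. To our knowledge, these
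ideas had not been combined into a proof of the theorem.

\medskip
Section \ref{sec:heights} recalls the formalism of heights and derives the
reciprocity law from it. Section \ref{sec:metrics} is concerned with toric
metrics. The local and global formulae are proved in Section \ref{sec:main}.

\section*{Conventions and notations}

Varieties are integral. Rational sections are nonzero, and $|D|$ is the
support of a divisor or cycle $D$. The letter $K$ stands for $\R$, $\C$, or a
complete nontrivially discretely valued field with valuation ring $K^\circ$.
For a variety $X$ over $K$, we write $X^\an$ for $X(\C)$ in the Archimedean
case and for the Berkovich space otherwise. Metrics are continuous, and
invariant under conjugation if $K=\R$. We fix once and for all
\[
  a\in K\ \text{ with }\ \lambda:=\log|a|>0,
  \qquad a\in\R\ \text{ if $K$ is Archimedean}.
\]

\section{Metrized line bundles and heights}\label{sec:heights}

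In this section, $X$ is an arbitrary proper variety over $K$ and $L$ is a
line bundle on it.

\subsection{Measures and local heights}

A metric on $L$ is \emph{semipositive} if it is a uniform limit of metrics of
the following kind: smooth metrics with semipositive curvature in the
Archimedean case, and, in the non-Archimedean case, metrics induced by a flat
proper $K^\circ$-model $(\cX,\cL)$ of some $(X,L^{\otimes q})$ with $\cL$ nef
on the special fibre. Semipositivity is preserved by tensor products, inverse
images and uniform limits. A quotient of two semipositive metrized line
bundles is called \emph{DSP}.

\begin{exmpl}\label{ex:max}
If $L^{\otimes k}$ is generated by global sections $s_0,\dots,s_r$, then the
metric on $L$ defined by $\max_i\|s_i\|=1$ is semipositive. In the
Archimedean case, it is the uniform limit for $l\to\infty$ of the metrics of
Fubini-Study type defined by $\sum_i\|s_i\|^{2l}=1$. In the non-Archimedean
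case, it is induced by $\cO(1)$ on the closure of the graph of
$(s_0:\dots:s_r)$ in $\cX\times\PP^r_{K^\circ}$, for any proper model $\cX$.
\end{exmpl}

Let $Y$ be a $d$-dimensional cycle of $X$ and $\ov L_0,\dots,\ov L_d$ DSP
metrized line bundles. Rational sections $s_i$ of $L_i$ \emph{meet $Y$
properly} if, for each $I\subset\{0,\dots,d\}$, all the components of
$|Y|\cap\bigcap_{i\in I}|\dv(s_i)|$ have dimension $d-\#I$. When $X$ is
projective, any partial family of sections with this property can be
completed, by the moving lemma. To these data are attached a signed measure
on $X^\an$ and a real number, the \emph{local height}:
\[
  \mu=\ch(\ov L_0)\wedge\dots\wedge\ch(\ov L_{d-1})\wedge\delta_Y,
  \qquad \h_{\ov L_0,\dots,\ov L_d}(Y;s_0,\dots,s_d).
\]
We omit the subscripts when they are clear, and we write a single one when
they all agree.

The following properties come from \cite{Zha95,Gub03,Cha06,Gub07} and, for
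\eqref{it:ind}, from \cite[Th\'eor\`eme 4.1]{CT09} and
\cite[Theorem 1]{GH17}. They are reviewed in this form in
\cite[\S1.4]{BPS14}, where \eqref{eq:ind} serves as the definition of the
local height.

\begin{thm}\label{thm:formal}
Whenever all the terms are defined, the following holds.
\begin{enumerate}
\item\label{it:lin} The measure $\mu$ is symmetric and multilinear in the
  $\ov L_i$, and the local height is symmetric and multilinear in the pairs
  $(\ov L_i,s_i)$. Both are linear in $Y$.
\item\label{it:mass} The measure $\mu$ is supported on $|Y|^\an$ and has
  total mass $\deg_{L_0,\dots,L_{d-1}}(Y)$. It is non-negative if $Y$ is
  effective and the metrics are semipositive.
\item\label{it:proj} Let $\varphi\colon X'\to X$ be a morphism of proper
  varieties and $Y=\varphi_*Y'$. Then $\mu$ is the direct image of the
  measure of $Y'$ for the $\varphi^*\ov L_i$, and
  $\h(Y;s_0,\dots,s_d)=\h(Y';\varphi^*s_0,\dots,\varphi^*s_d)$.
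\item\label{it:ind} The set $|\dv(s_d)|^\an$ is $\mu$-negligible,
  $\log\|s_d\|$ is $\mu$-integrable, and
  \begin{equation}\label{eq:ind}
    \h(Y;s_0,\dots,s_d)=\h(Y\cdot\dv(s_d);s_0,\dots,s_{d-1})
    -\int\log\|s_d\|\dd\mu ,
  \end{equation}
  where the empty cycle has local height zero.
\item\label{it:sec} Multiplying $s_d$ by a rational function $f$ subtracts
  $\log\big|\prod_p\mathrm{N}_{K(p)/K}(f(p))^{m_p}\big|$ from the local
  height, where $\sum_pm_p\,p=Y\cdot\dv(s_0)\cdots\dv(s_{d-1})$.
\end{enumerate}
\end{thm}

Assume that $X$ is projective of dimension $n$. One can pass between two
families of sections meeting $X$ properly by changing one section at a time,
going through a third family in general position. By \eqref{it:sec}, the two
local heights differ by $\log|\beta|$ for an element $\beta\in K^\times$
that is constructed algebraically from the sections, independently of the
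metrics.

If $\ov L=(L,\|\cdot\|)$ and $\ov L'=(L,\|\cdot\|')$ are DSP, then changing
one metric at a time, by symmetry and \eqref{eq:ind}, gives
\begin{multline}\label{eq:change}
  \h_{\ov L}(X;s_0,\dots,s_n)-\h_{\ov L'}(X;s_0,\dots,s_n)\\
  =-\sum_{j=0}^n\int\log\frac{\|\cdot\|}{\|\cdot\|'}\;
  \ch(\ov L)^{\wedge j}\wedge\ch(\ov L')^{\wedge(n-j)}\wedge\delta_X .
\end{multline}

Another consequence of the symmetry is the following form of Weil
reciprocity.

\begin{lem}\label{lem:rec}
Let $W$ be a projective variety of dimension $n+1$ with DSP metrized line
bundles $\ov L_1,\dots,\ov L_n,\ov E$, and write
$\Omega=\ch(\ov L_1)\wedge\dots\wedge\ch(\ov L_n)$. Let $s_E$ be a rational
section of $E$, and $f$ a nonzero rational function that is regular and takes
the value $1$ at all points of $|\dv(s_E)|$. Then
\[
  -\int\log\|s_E\|\;\Omega\wedge\delta_{\dv(f)}
  =\int\log|f|\;\Omega\wedge\ch(\ov E)\wedge\delta_W .
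\]
\end{lem}

\begin{proof}
View $f$ as a section of the trivially metrized bundle $\ov\cO$. The divisors
of $s_E$ and $f$ are disjoint, so we can choose sections $s_i$ of $L_i$ such
that $s_1,\dots,s_n,s_E,f$ meet $W$ properly. Applying \eqref{eq:ind} twice,
in each of the two possible orders, we get
\begin{align*}
  \h(W;s_1,\dots,s_n,s_E,f)&=-\int\log\|s_E\|\;\Omega\wedge\delta_{\dv(f)}
   -\int\log|f|\;\Omega\wedge\ch(\ov E)\wedge\delta_W,\\
  \h(W;s_1,\dots,s_n,f,s_E)&=-\int\log|f|\;\Omega\wedge\delta_{\dv(s_E)}
   -\int\log\|s_E\|\;\Omega\wedge\ch(\ov\cO)\wedge\delta_W .
\end{align*}
The left-hand sides agree. In the second line, the first integral vanishes
because $f=1$ on $|\dv(s_E)|$, and the second one because a measure with a
factor $\ch(\ov\cO)$ is zero by multilinearity.
\end{proof}

\subsection{Global heights}

An \emph{adelic field} is a field $\K$ with a family of absolute values
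$|\cdot|_v$ and weights $n_v>0$, $v\in\mathfrak M$. Each absolute value is
Archimedean or comes from a nontrivial discrete valuation, and each
$\alpha\in\K^\times$ satisfies $|\alpha|_v=1$ for almost all $v$. The numbers
$\df(\alpha)=\sum_vn_v\log|\alpha|_v$ form a subgroup $\df(\K^\times)$ of
$\R$, which is zero when the product formula holds.

Let $X$ be a proper variety of dimension $n$ over $\K$ and
$\ov L_0,\dots,\ov L_n$ line bundles with a DSP metric over each completion
$\K_v$. Choose a birational morphism $X'\to X$ with $X'$ projective, and
sections $s_i$ of the inverse images of the $L_i$ meeting $X'$ properly. The
variety $X$ is \emph{integrable} if the local heights
$\h_v(X';s_0,\dots,s_n)$ vanish for almost all $v$. Its \emph{global height}
is then
\[
  \h_{\ov L_0,\dots,\ov L_n}(X)=\Big[\sum_vn_v\h_v(X';s_0,\dots,s_n)\Big]
  \in\R/\df(\K^\times).
\]
By Theorem \ref{thm:formal}(\ref{it:proj},\,\ref{it:sec}), these notions do
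not depend on the choices.

\section{Metrics on toric varieties}\label{sec:metrics}

In this section we describe the semipositive toric metrics by their roof
functions, and we locate the measure of the canonical metric.

\subsection{Toric line bundles}

We refer to \cite{Ful93,Oda88} for the facts in this subsection. Let $\T$ be
a split torus of dimension $n$, with lattices of characters $M$ and of
one-parameter subgroups $N$. Let $\vol$ be the Haar measure on $M_\R$ for
which $M$ has covolume $1$. A complete fan $\Sigma$ in $N_\R$ defines a
proper toric variety $X=X_\Sigma$, covered by affine charts $X_\sigma$,
$\sigma\in\Sigma$. By the toric Chow lemma \cite[Proposition 2.17]{Oda88},
$\Sigma$ has a refinement whose toric variety is projective.

A toric line bundle with a toric section $(L,s)=(L_\Psi,s_\Psi)$ is given by
a function $\Psi\colon N_\R\to\R$ that agrees on each cone $\sigma\in\Sigma$
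with some $m_\sigma\in M$. The section $\chi^{m_\sigma}s$ generates $L$ on
$X_\sigma$. The function $\Psi$ is concave if and only if it is the support
function
\[
  \Psi_\Delta(u)=\min_{x\in\Delta}\langle x,u\rangle
\]
of a lattice polytope $\Delta\subset M_\R$, possibly of dimension less than
$n$. In that case the $\chi^ms$ with $m\in\Delta\cap M$ are global sections,
those given by the vertices generate $L$, and
\cite[Proposition 2.10]{Oda88}
\begin{equation}\label{eq:deg}
  \deg_L(X)=n!\vol(\Delta).
\end{equation}

\subsection{Semipositive toric metrics}

Let the base field be $K$. The surjection $\val\colon\T^\an\to N_\R$ is
defined by $\langle m,\val(p)\rangle=-\log|\chi^m(p)|$. A metric on $L$ is
\emph{toric} if there is a function $\psi\colon N_\R\to\R$ with
\[
  \log\|s\|=\psi\circ\val\quad\text{on }\T^\an .
\]
Since $\T^\an$ is dense in $X^\an$, the function $\psi$ determines the
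metric, and the uniform distance between two toric metrics is
$\sup|\psi-\psi'|$.

The Legendre-Fenchel duals of a concave function $\psi$ on $N_\R$ and of a
continuous concave function $\vartheta$ on a lattice polytope $\Delta$ are
\[
  \psi^\vee(x)=\inf_{u\in N_\R}\big(\langle x,u\rangle-\psi(u)\big),\qquad
  \vartheta^\vee(u)=\min_{x\in\Delta}\big(\langle x,u\rangle-\vartheta(x)\big).
\]
Duality does not increase uniform distances, and it is an involution on upper
semicontinuous concave functions, extended by $-\infty$ outside their domain
\cite[Theorem 12.2]{Roc70}.

We say that $\vartheta$ is \emph{$\lambda$-rational} if its graph is the
upper envelope of the convex hull of finitely many points $(x_i,\lambda y_i)$
with $x_i\in M_\Q$ and $y_i\in\Q$. In this case
\begin{equation}\label{eq:min}
  \vartheta^\vee(u)=\min_i\big(\langle x_i,u\rangle-\lambda y_i\big).
\end{equation}
We need the following standard approximation, compare
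\cite[Proposition 2.5.23]{BPS14}.

\begin{lem}\label{lem:dense}
Every continuous concave function $\vartheta$ on $\Delta$ is a uniform limit
of $\lambda$-rational ones.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, triangulate $\Delta$ with rational vertices $x_i$ so
finely that $\vartheta$ varies by at most $\varepsilon$ on each simplex.
Choose $y_i\in\Q$ with
$\vartheta(x_i)\le\lambda y_i\le\vartheta(x_i)+\varepsilon$. The resulting
$\lambda$-rational function is at most $\vartheta+\varepsilon$ by the
concavity of $\vartheta$, and at least $\vartheta-\varepsilon$ by linear
interpolation on each simplex.
\end{proof}

The next statement is the classification in \cite[Theorem 4.8.1]{BPS14}. For
its second half, we use the familiar device of perturbing a nef model into an
ample one.

\begin{prop}\label{prop:dict}
Let $(L,s)=(L_\Psi,s_\Psi)$.
\begin{enumerate}
\item If $\Psi=\Psi_\Delta$ and $\vartheta$ is a continuous concave function
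  on $\Delta$, then $\psi=\vartheta^\vee$ defines a semipositive toric metric
  on $L$.
\item If $L$ has a semipositive toric metric, then $\Psi$ is concave and the
  metric arises in this way from a unique $\vartheta$, namely $\psi^\vee$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:dense}, we may suppose that $\vartheta$ is
$\lambda$-rational. Let $k\ge1$ be a common denominator of the $x_i$ and
$y_i$. The sections $a^{ky_i}\chi^{kx_i}s^{\otimes k}$ generate
$L^{\otimes k}$, since the vertices of $\Delta$ are among the $x_i$. The
metric that they define by Example \ref{ex:max} is toric, with function
\eqref{eq:min}.

(2) We first prove that $\psi$ is concave. For any metric on $L$, toric or
not, define $\psi(u)$ as follows. In the Archimedean case, it is the average
of $\log\|s\|$ over the compact torus orbit $\val^{-1}(u)$. In the
non-Archimedean case, it is $\log\|s(\zeta_u)\|$, where
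$\zeta_u\in\val^{-1}(u)$ is the Gauss norm
\[
  \sum_m\alpha_m\chi^m\longmapsto\max_m|\alpha_m|\exp(-\langle m,u\rangle).
\]
This extends the previous definition and commutes with uniform limits. It is
therefore enough to show that $\psi$ is concave for a smooth semipositive
metric and for a metric given by a nef model.

In the first case, $-\log\|s\|$ is plurisubharmonic on $\T^\an$. So is its
average $-\psi\circ\val$, and this means that $-\psi$ is convex.

In the second case, let $(\cX,\cL)$ be the model of $(X,L^{\otimes q})$.
Chow's lemma gives a birational morphism $\pi\colon\cX'\to\cX$ with $\cX'$
integral and projective over $K^\circ$. Since $\T$ is normal, $\pi$ is an
isomorphism over an open set $U\subset\T$ whose complement in $\T$ has
codimension at least $2$. Thus $\cO(U)=K[M]$ and $\operatorname{Pic}(U)=0$.
Moreover $\zeta_u\in U^\an$, because $\zeta_u$ lies over the generic point.
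Take an ample line bundle $\cA$ on $\cX'$, with its model metric, and a
generator $s'$ of $\cA|_U$. For $k\ge1$, the line bundle
$\pi^*\cL^{\otimes k}\otimes\cA$ is ample on the special fibre, being the
product of a nef and an ample one \cite{Kle66}, and so it is ample
\cite[Th\'eor\`eme 4.7.1]{EGA3}. Hence its $r$-th power, for some $r\geq 1$,
is generated by finitely many global sections. On $U$, these have the form
$f_i\,(s^{\otimes qk}\otimes s')^{\otimes r}$ with $f_i\in K[M]$. As they
generate the model, the maximum of their norms is $1$ at every point, so
\[
  qk\,\psi(u)+\log\|s'(\zeta_u)\|=-\frac1r\max_i\log|f_i(\zeta_u)| .
\]
The right-hand side is a minimum of affine functions of $u$. Dividing by $qk$
and letting $k\to\infty$ shows that $\psi$ is concave.

We return to the given toric metric. For $\sigma\in\Sigma$, the set
$\val^{-1}(\sigma)$ lies in the compact subset of $X_\sigma^\an$ where
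$|\chi^m|\le1$ for all $m\in\sigma^\vee\cap M$. The continuous function
$\log\|\chi^{m_\sigma}s\|$ is bounded there, and so $\psi-\Psi$ is bounded on
$\sigma$, hence on $N_\R$. It follows that
$\Psi(u)=\lim_{k\to\infty}\psi(ku)/k$ is concave, say $\Psi=\Psi_\Delta$, and
that $\vartheta=\psi^\vee$ is finite exactly on $\Delta$. A finite upper
semicontinuous concave function on a polytope is continuous
\cite[Theorem 10.2]{Roc70}. Biduality gives $\psi=\vartheta^\vee$ and the
uniqueness of $\vartheta$.
\end{proof}

\begin{defn}
The function $\vartheta$ is the \emph{roof function} of $(\ov L,s)$. The
metric with $\vartheta=0$, that is, with $\psi=\Psi$, is the \emph{canonical
metric}, and we write $\ov L^\can$ for $L$ equipped with it.
\end{defn}

Equivalently, the canonical metric is defined by
\begin{equation}\label{eq:can}
  \max_{m\in\Delta\cap M}\|\chi^ms\|_\can=1 .
\end{equation}
In particular, it does not change when $s$ is multiplied by a character.

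\subsection{The canonical measure}

The only information on toric measures that we use is the following
well-known fact, which comes from Tate's doubling argument.

\begin{lem}\label{lem:can}
Let $L_1,\dots,L_n$ be toric line bundles on $X$ given by concave functions.
The measure
$\mu=\ch(\ov L_1^\can)\wedge\dots\wedge\ch(\ov L_n^\can)\wedge\delta_X$ is
concentrated on $\val^{-1}(0)$.
\end{lem}

\begin{proof}
The boundary $X\setminus\T$ is covered by the divisors of finitely many
characters, so it is negligible by Theorem \ref{thm:formal}\eqref{it:ind}.
The squaring map of $\T$ extends to an endomorphism $[2]$ of $X$ of degree
$2^n$. It satisfies $\val\circ[2]=2\val$ and hence
$[2]^*\ov L_i^\can\simeq(\ov L_i^\can)^{\otimes2}$. By Theorem
\ref{thm:formal}(\ref{it:lin},\,\ref{it:proj}) we get $2^n[2]_*\mu=2^n\mu$.
Thus $\val_*\mu$ is a finite measure on $N_\R$ invariant under $u\mapsto2u$.
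For any norm on $N_\R$, the disjoint shells $\{2^k\le\|u\|<2^{k+1}\}$,
$k\in\Z$, then have the same mass, which must be zero.
\end{proof}

\section{The height formula}\label{sec:main}

We now prove the formula, first over $K$ and then over an adelic field.

\subsection{The local case}

Refining the fan and taking inverse images changes none of the functions
$\Psi$, $\psi$ and $\vartheta$. We use the same name for a metrized line
bundle and for such an inverse image.

\begin{defn}
Let $\ov L_0,\dots,\ov L_n$ be toric line bundles on $X$ with semipositive
toric metrics. Let $X'$ be the projective toric variety of a refinement of
$\Sigma$, and $s_0,\dots,s_n$ rational sections meeting $X'$ properly. The
\emph{toric local height} of $X$ is
\[
  \htor_{\ov L_0,\dots,\ov L_n}(X)=
  \h_{\ov L_0,\dots,\ov L_n}(X';s_0,\dots,s_n)
  -\h_{\ov L_0^\can,\dots,\ov L_n^\can}(X';s_0,\dots,s_n).
\]
\end{defn}

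By Theorem \ref{thm:formal}, it is independent of the choices, symmetric and
multilinear.

\begin{thm}\label{thm:local}
Let $X$ be a proper toric variety of dimension $n$ over $K$, and $\ov L$ a
toric line bundle with a semipositive toric metric. Let $s$ be a toric
section, with polytope $\Delta$ and roof function $\vartheta$. Then
\[
  \htor_{\ov L}(X)=(n+1)!\int_\Delta\vartheta\dd\vol .
\]
\end{thm}

\begin{proof}
We first reduce to the case when the region under the roof is a lattice
polytope. By Proposition \ref{prop:dict}, both sides are functions of an
arbitrary continuous concave $\vartheta$ on $\Delta$. For semipositive
metrics, each of the $n+1$ measures in \eqref{eq:change} is non-negative of
mass $n!\vol(\Delta)$. Hence both sides are continuous for uniform
convergence, and both increase by $(n+1)!\vol(\Delta)\,c$ when a constant $c$
is added to $\vartheta$. By Lemma \ref{lem:dense}, we may assume that
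$\vartheta$ is $\lambda$-rational and non-negative. Then
\[
  P=\{(x,y)\in\Delta\times\R\mid0\le\lambda y\le\vartheta(x)\}
\]
is a rational polytope. Replacing $(\ov L,s)$ by its $k$-th power replaces
$P$ by $kP$ and multiplies both sides by $k^{n+1}$. So we may also assume
that the vertices of $P$ lie in $M\oplus\Z$.

Let $Q=\Delta\times\{0\}$ be the base of $P$, and write $\Psi=\Psi_\Delta$
and $\psi=\vartheta^\vee$. Directly from the definitions, the support
functions of $P$ and $Q$ on $N_\R\times\R$ satisfy
\begin{equation}\label{eq:slices}
  \Psi_Q(u,w)=\Psi(u),\qquad
  \Psi_P(u,w)=\Psi(u)\ \text{ for }w\ge0,\qquad
  \Psi_P(u,-\lambda)=\psi(u).
\end{equation}

Next we construct the auxiliary variety. Take the product of $\Sigma$ with
the fan of $\PP^1$, and refine it so that $\Psi_P$ is linear on each cone and
the associated toric variety $W$ is projective. The character
$t=\chi^{(0,1)}$ extends to a morphism $W\to\PP^1$. The open sets
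$t^{-1}(\A^1)$ and $t^{-1}(\Gm)$ correspond to the cones contained in
$\{w\ge0\}$ and in $\{w=0\}$, respectively. The latter cones form a
refinement of $\Sigma$, with toric variety $X'$, and so
$t^{-1}(\Gm)=X'\times\Gm$. For $c\in K^\times$, the fibre $X_c=t^{-1}(c)$ is
a copy of $X'$. In particular, $X'$ is projective.

Let $(\ov A,s_A)$ and $(\ov B,s_B)$ be the toric line bundles and sections on
$W$ given by $P$ and $Q$, with their canonical metrics. Set
\[
  \ov E=\ov A\otimes\ov B^{-1},\qquad s_E=s_A\otimes s_B^{-1},\qquad
  \Omega=\sum_{j=0}^n\ch(\ov A)^{\wedge j}\wedge\ch(\ov B)^{\wedge(n-j)} .
\]
Since $\Psi_P=\Psi_Q$ on $\{w\ge0\}$, the divisor of $s_E$ is supported in
$t^{-1}(\infty)$, and both $(A,s_A)$ and $(B,s_B)$ restrict to $(L,s)$ on
each $X_c$. On the torus of $X_c$, the last coordinate of $\val$ is
$-\log|c|$. Hence \eqref{eq:slices} shows that
\[
  \ov A|_{X_a}=\ov L,\qquad \ov B|_{X_a}=\ov L^\can,\qquad
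  \|s_E\|=1\ \text{ on }X_{1/a}^\an .
\]

Finally, consider the function $f=(t-a)/(t-a^{-1})$. Its divisor is
$X_a-X_{1/a}$, and it equals $1$ on $t^{-1}(\infty)$. Using \eqref{eq:change}
on $X_a$, and then Lemma \ref{lem:rec} for each term of $\Omega$, we obtain
\begin{align*}
  \htor_{\ov L}(X)&=-\int\log\|s_E\|\;\Omega\wedge\delta_{X_a}
   =-\int\log\|s_E\|\;\Omega\wedge\delta_{\dv(f)}\\
  &=\int\log|f|\;\Omega\wedge\big(\ch(\ov A)-\ch(\ov B)\big)\wedge\delta_W\\
  &=\int\log|f|\;\big(\ch(\ov A)^{\wedge(n+1)}-\ch(\ov B)^{\wedge(n+1)}\big)
    \wedge\delta_W .
\end{align*}
By Lemma \ref{lem:can} applied to $W$, the last two measures are concentrated
on $\{|t|=1\}$. On this set $|f|=|a|$. Indeed, in the non-Archimedean case
$|t-a|=|a|$ and $|t-a^{-1}|=1$. In the Archimedean case $a$ is real, and so
$|t-a|=|\bar t-a|=|1-at|=|a|\,|t-a^{-1}|$. Therefore, by the degree formula
\eqref{eq:deg} on $W$ and because $\vol(Q)=0$,
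\[
  \htor_{\ov L}(X)=\lambda\big(\deg_A(W)-\deg_B(W)\big)
  =\lambda\,(n+1)!\vol(P)=(n+1)!\int_\Delta\vartheta\dd\vol .\qedhere
\]
\end{proof}

\begin{exmpl}
Let $\ov L$ be the inverse image of $\ov{\cO(1)}^\can$ under the map
$\PP^1\to\PP^2$, $z\mapsto(1:az:z^2)$. Then $\Delta=[0,2]$,
$\vartheta(x)=\lambda\min(x,2-x)$ and $P=\conv((0,0),(1,1),(2,0))$. The line
bundle $A$ is the inverse image of $\cO(1)$ under the map
$(z,t)\mapsto(1:tz:z^2)$. This map has degree $2$ and sends the fibre $X_c$
onto the conic $x_1^2=c^2x_0x_2$. The toric local height is thus $2\log|a|$.
For $K=\C$, this is the logarithmic Mahler measure of $x_1^2-a^2x_0x_2$.
\end{exmpl}

Let $\vartheta_i$ be a continuous concave function on a lattice polytope
$\Delta_i$, for $i=0,\dots,n$. For a non-empty $I\subset\{0,\dots,n\}$, set
$\Delta_I=\sum_{i\in I}\Delta_i$ and consider the sup-convolution
\[
  \vartheta_I(x)=\max\Big\{\sum_{i\in I}\vartheta_i(x_i)\ \Big|\
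  x_i\in\Delta_i,\ \sum_{i\in I}x_i=x\Big\},\qquad x\in\Delta_I .
\]
The \emph{mixed integral} of \cite{PS08a} is
\[
  \MI(\vartheta_0,\dots,\vartheta_n)=\sum_{I\ne\emptyset}(-1)^{n+1-\#I}
  \int_{\Delta_I}\vartheta_I\dd\vol .
\]

\begin{cor}\label{cor:mixed}
Let $\ov L_0,\dots,\ov L_n$ be toric line bundles on $X$ with semipositive
toric metrics, and $\vartheta_0,\dots,\vartheta_n$ their roof functions for
some toric sections. Then
\[
  \htor_{\ov L_0,\dots,\ov L_n}(X)=\MI(\vartheta_0,\dots,\vartheta_n).
\]
\end{cor}

\begin{proof}
The metric of $\ov L_I=\bigotimes_{i\in I}\ov L_i$ is given by the function
$\sum_{i\in I}\vartheta_i^\vee$, whose dual is $\vartheta_I$
\cite[Theorem 16.4]{Roc70}. Symmetry and multilinearity imply that
\[
  (n+1)!\,\htor_{\ov L_0,\dots,\ov L_n}(X)
  =\sum_{I\ne\emptyset}(-1)^{n+1-\#I}\htor_{\ov L_I}(X),
\]
and we apply Theorem \ref{thm:local} to each term.
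\end{proof}

\subsection{The global case}

Let $\K$ be an adelic field and $X$ a proper toric variety of dimension $n$
over $\K$. A \emph{semipositive adelic toric metric} on a toric line bundle
is a family of semipositive toric metrics, one for each place, almost all of
which are canonical. It remains to see that the canonical metrics contribute
nothing to the global height. For this step we keep the argument of
\cite[Proposition 5.2.4]{BPS14}.

\begin{lem}\label{lem:zero}
Suppose that $X$ is projective. Let $L_0,\dots,L_n$ be toric line bundles
given by concave functions $\Psi_i=\Psi_{\Delta_i}$, with the canonical
metric at every place, and $s_0,\dots,s_n$ rational sections meeting $X$
properly. Then there is $\alpha\in\K^\times$ such that
$\h_v(X;s_0,\dots,s_n)=\log|\alpha|_v$ for all $v$.
\end{lem}

\begin{proof}
Changing the sections adds $\log|\beta|_v$ for some $\beta\in\K^\times$
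independent of $v$. We may therefore take $s_n=s_{\Psi_n}$. This section has
norm $1$ on $\val^{-1}(0)$, so \eqref{eq:ind} and Lemma \ref{lem:can} give
\[
  \h_v(X;s_0,\dots,s_n)=\h_v(\dv(s_n);s_0,\dots,s_{n-1}).
\]
For $n=0$ this is zero. For $n\ge1$, the cycle $\dv(s_n)$ is an integral
combination of the invariant prime divisors $V(\tau)$ attached to the rays
$\tau\in\Sigma$, which are projective toric varieties. Fix $\tau$, and
multiply each toric section $s_{\Psi_i}$ by a character so that
$\Psi_i|_\tau=0$. Then $L_i|_{V(\tau)}$ is the toric line bundle of the face
$\Delta_i\cap\tau^\perp$, and the sections $\chi^ms_{\Psi_i}$ with
$m\in\Delta_i\cap M$ outside this face vanish on $V(\tau)$. By
\eqref{eq:can}, the canonical metric restricts to the canonical metric at
every place. The statement follows by induction on $n$.
\end{proof}

\begin{thm}\label{thm:global}
Let $X$ be a proper toric variety of dimension $n$ over an adelic field $\K$,
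and $\ov L_0,\dots,\ov L_n$ toric line bundles with semipositive adelic toric
metrics. Choose a toric section of each $L_i$, and let $\vartheta_{i,v}$ be
the corresponding roof function at the place $v$. Then $X$ is integrable and
\[
  \h_{\ov L_0,\dots,\ov L_n}(X)=
  \Big[\sum_{v\in\mathfrak M}n_v\MI(\vartheta_{0,v},\dots,\vartheta_{n,v})\Big]
  \in\R/\df(\K^\times).
\]
When all the $\ov L_i$ equal $\ov L$, with polytope $\Delta$ and roof
functions $\vartheta_v$, this reads
\[
  \h_{\ov L}(X)=\Big[(n+1)!\sum_{v\in\mathfrak M}n_v
  \int_\Delta\vartheta_v\dd\vol\Big].
\]
\end{thm}

\begin{proof}
Let $X'$ be the projective toric variety of a refinement of the fan, and
$s_0,\dots,s_n$ rational sections meeting $X'$ properly. By Corollary
\ref{cor:mixed} and Lemma \ref{lem:zero}, there is $\alpha\in\K^\times$ such
that, for all $v$,
\[
  \h_v(X';s_0,\dots,s_n)=\MI(\vartheta_{0,v},\dots,\vartheta_{n,v})
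  +\log|\alpha|_v .
\]
Both terms on the right vanish for almost all $v$, and so $X$ is integrable.
Summing with the weights $n_v$ gives the first formula. The second one
follows in the same way from Theorem~\ref{thm:local}.
\end{proof}

\begin{thebibliography}{Mum77}

\bibitem[BB13]{BB13} R.~J. Berman and B.~Berndtsson, \emph{Real
Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano
varieties}, Ann. Fac. Sci. Toulouse Math. (6) \textbf{22} (2013), 649--711.

\bibitem[BC11]{BC11} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of
filtered linear series}, Compos. Math. \textbf{147} (2011), 1205--1229.

\bibitem[BHJ19]{BHJ19} S.~Boucksom, T.~Hisamoto and M.~Jonsson, \emph{Uniform
K-stability and asymptotics of energy functionals in K\"ahler geometry},
J. Eur. Math. Soc. \textbf{21} (2019), 2905--2944.

\bibitem[BPS14]{BPS14} J.~I. Burgos Gil, P.~Philippon and M.~Sombra,
\emph{Arithmetic geometry of toric varieties. Metrics, measures and heights},
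Ast\'erisque \textbf{360} (2014); arXiv:1105.5584.

\bibitem[Cha06]{Cha06} A.~Chambert-Loir, \emph{Mesures et \'equidistribution
sur les espaces de Berkovich}, J. Reine Angew. Math. \textbf{595} (2006),
215--235.

\bibitem[CT09]{CT09} A.~Chambert-Loir and A.~Thuillier, \emph{Mesures de
Mahler et \'equidistribution logarithmique}, Ann. Inst. Fourier \textbf{59}
(2009), 977--1014.

\bibitem[Don02]{Don02} S.~K. Donaldson, \emph{Scalar curvature and stability
of toric varieties}, J. Differential Geom. \textbf{62} (2002), 289--349.

\bibitem[EGA]{EGA3} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie
alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES \textbf{11} (1961).

\bibitem[Ful93]{Ful93} W.~Fulton, \emph{Introduction to toric varieties},
Ann. of Math. Stud., vol. 131, Princeton Univ. Press, 1993.

\bibitem[Gua18]{Gua18} R.~Gualdi, \emph{Heights of hypersurfaces in toric
varieties}, Algebra Number Theory \textbf{12} (2018), 2403--2443.

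\bibitem[Gub03]{Gub03} W.~Gubler, \emph{Local and canonical heights of
subvarieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{2} (2003),
711--760.

\bibitem[Gub07]{Gub07} W.~Gubler, \emph{Tropical varieties for
non-archimedean analytic spaces}, Invent. Math. \textbf{169} (2007),
321--376.

\bibitem[GH17]{GH17} W.~Gubler and J.~Hertel, \emph{Local heights of toric
varieties over non-archimedean fields}, Publ. Math. Besan\c{c}on (2017),
5--77.

\bibitem[Haj13]{Haj13} M.~Hajli, \emph{Hauteurs canoniques des
sous-vari\'et\'es toriques}, arXiv:1301.1776.

\bibitem[Hul24]{Hul24} N.~Hultberg, \emph{Arakelov geometry of toric bundles:
Okounkov bodies and BKK}, arXiv:2412.04169.

\bibitem[Kle66]{Kle66} S.~L. Kleiman, \emph{Toward a numerical theory of
ampleness}, Ann. of Math. (2) \textbf{84} (1966), 293--344.

\bibitem[Ku\v{s}76]{Kus76} A.~G. Ku\v{s}nirenko, \emph{Poly\`edres de Newton
et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

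\bibitem[Mai00]{Mai00} V.~Maillot, \emph{G\'eom\'etrie d'Arakelov des
vari\'et\'es toriques et fibr\'es en droites int\'egrables}, M\'em. Soc.
Math. France \textbf{80} (2000).

\bibitem[Mum77]{Mum77} D.~Mumford, \emph{Stability of projective varieties},
Enseign. Math. (2) \textbf{23} (1977), 39--110.

\bibitem[Oda88]{Oda88} T.~Oda, \emph{Convex bodies and algebraic geometry},
Ergeb. Math. Grenzgeb. (3), vol.~15, Springer, 1988.

\bibitem[Ott26]{Ott26} C.~Otte, \emph{Local heights for nef toric
compactified divisors}, arXiv:2610.31442.

\bibitem[Per26a]{Per26a} G.~Y. Peralta Alvarez, \emph{Heights on toric
varieties for singular metrics: Local theory}, arXiv:2601.14167.

\bibitem[Per26b]{Per26b} G.~Y. Peralta Alvarez, \emph{Heights on toric
varieties for singular metrics: Global theory}, arXiv:2603.08243.

\bibitem[PS08a]{PS08a} P.~Philippon and M.~Sombra, \emph{Hauteur normalis\'ee
des vari\'et\'es toriques projectives}, J. Inst. Math. Jussieu \textbf{7}
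(2008), 327--373.

\bibitem[PS08b]{PS08b} P.~Philippon and M.~Sombra, \emph{A refinement of the
Bern\v{s}tein-Ku\v{s}nirenko estimate}, Adv. Math. \textbf{218} (2008),
1370--1418.

\bibitem[Roc70]{Roc70} R.~T. Rockafellar, \emph{Convex analysis}, Princeton
Univ. Press, 1970.

\bibitem[Wit14]{Wit14} D.~Witt Nystr\"om, \emph{Transforming metrics on a
line bundle to the Okounkov body}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{47} (2014), 1111--1161.

\bibitem[Zha95]{Zha95} S.-W. Zhang, \emph{Small points and adelic metrics},
J. Algebraic Geom. \textbf{4} (1995), 281--300.

\end{thebibliography}

\end{document}
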